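\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\hfill$\Box$\endtrivlist}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title{External Memory Orthogonal Range Reporting in Three Dimensions\\
with Optimal Space and Query Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $N$ points in three dimensions can be stored in
$O((N/B)(\log N/\log\log_B N)^2)$ blocks, so that the $K$ points in any
axis-parallel box are reported with $O(\log_B N+K/B)$ I/Os. Both bounds are
optimal under the standard assumptions; earlier data structures attain only one
of them. In every dimension $d\ge 4$ we obtain optimal space and lower the query
cost of previous structures by at least a factor $\log N/\log\log N$.
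\end{abstract}

\section{Introduction}
An orthogonal range reporting query asks for all points of a stored set that lie
in a box $[a_1,b_1]\times\ldots\times[a_d,b_d]$. We study this problem in the
external memory model~\cite{AV88}, where one I/O transfers a block of $B$ words.
Throughout, $N$ is the number of points, $K$ is the number of reported points,
and $d$ is a constant. Logarithms without a base are binary, and $\log\log_B N$
stands for $\log(2+\log_B N)$.

The static problem in the plane was solved by Arge, Samoladas, and
Vitter~\cite{ASV99}: queries take $O(\log_B N+K/B)$ I/Os, the space is
$O((N/B)\log N/\log\log_B N)$ blocks, and neither bound can be improved. Later
work could therefore take these bounds as given and concentrate on updates; see
Nekrich~\cite{N11} for general queries and Brodal~\cite{B16} for three-sided
queries. In three dimensions there is also a dynamic structure, with query cost
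$O(\log_B^2N+K/B)$~\cite{N10}, but here even the static problem has remained
open.

Its study goes back to Vengroff and Vitter~\cite{VV96}. Afshani~\cite{A08}
answered dominance queries optimally in linear space, which gives optimal general
queries with $O((N/B)\log^3N)$ blocks. Afshani, Arge, and Larsen~\cite{AAL09}
reduced the space to $O((N/B)(\log N/\log\log_BN)^3)$ blocks and proved a lower
bound in which the exponent $3$ is replaced by $2$. They attained that lower
bound only with slower queries. The top-$k$ structure of Rahul and
Tao~\cite{RT15} can be used to come within a factor
$(\log\log B)^2\log\log_BN$ of it; see Table~\ref{tbl:results}. On a pointer
machine the gap was closed in~\cite{AAL10}. However, a pointer machine can afford
to assemble an answer from $\Theta(\log N)$ pieces. In external memory with
$N=B^{O(1)}$, every box that contains $B$ points must be served by $O(1)$ blocks.

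{\bf Our Results.}
We close the gap in external memory, for all block sizes. Our three-dimensional
structure answers queries in $O(\log_BN+K/B)$ I/Os and uses
$O((N/B)(\log N/\log\log_BN)^2)$ blocks (Theorem~\ref{thm:3d}). The query cost is
optimal when coordinates can only be compared. The space is optimal when points
are indivisible, $N\ge B^2$, and $B$ exceeds a constant.

More generally, for every $d\ge3$ and every $q$ between
$\log_BN(\log N/\log\log N)^{d-3}$ and $N$, we obtain query cost $O(q+K/B)$ with
$O((N/B)(\log N/\log q)^{d-1})$ blocks (Theorem~\ref{thm:main}). This is the
optimal space for each such $q$. For $d\ge4$ it improves the corresponding result
of~\cite{AAL09}. For $d=4$ and $B^2\le N\le B^{O(1)}$, the query cost is optimal
as well. All our structures are static and deterministic.

\begin{table}[tbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
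\hline
 & Source & Query Cost & Space Usage\\ \hline
$d=3$ & \cite{A08} & $\log_BN$ & $\log^3N$\\
 & \cite{AAL09} & $\log_BN$ & $(\log N/\log\log_BN)^3$\\
 & \cite{AAL09} & $\log_BN\,(\log N/\log\log_BN)$ & $(\log N/\log\log_BN)^2$\\
 & \cite{RT15}$\,\dagger$ & $\log_BN$ & $\log^2N\,(\log\log B)^2/\log\log_BN$\\
 & * & $\log_BN$ & $(\log N/\log\log_BN)^2$\\ \hline
$d\ge4$ & \cite{AAL09} & $\log_BN\,(\log N/\log\log_BN)^{d-2}$
   & $(\log N/\log\log_BN)^{d-1}$\\
 & * & $\log_BN\,(\log N/\log\log N)^{d-3}$ & $(\log N/\log\log N)^{d-1}$\\
\hline
\end{tabular}
\caption{Asymptotic bounds for static range reporting; * indicates this paper.
The term $K/B$ is omitted, and space is given in units of $N/B$ blocks. The row
$\dagger$ is a consequence of~\cite{RT15}: answer five-sided queries by top-$k$
queries with $k=B\log_BN,\,2B\log_BN,\ldots$, and add the sixth side with a
binary tree.}
\label{tbl:results}
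\end{table}

{\bf Overview.}
The usual reduction to dominance queries builds a tree on each of the three
coordinates, and so stores a point $\log^3N$ times. We build trees on two
coordinates only. A subproblem consists of $2^{O(s)}B$ points together with $s$
consecutive levels of each tree. We halve both sets of levels, which creates four
copies of every point, and cut the copies into smaller buckets along the third
coordinate. A query that fits into one bucket moves to that bucket. Any other
query falls apart into at most six five-sided queries and one grid-aligned box,
and the recursion stops. Hence a query is split only once. The space per point
satisfies $S(s)=4S(s/2)+O(c(s))$, where $c(s)$ is the space per point for
five-sided queries. The solution is $O(s^2)$ as soon as $c(s)=O(s^{3/2})$. Thus
the five-sided structure need not be optimal, and we can spend the slack on
making its queries fast.

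Splitting a query into side pieces and a grid-aligned part is an idea of Alstrup,
Brodal, and Rauhe~\cite{ABR00}; it was used for three-dimensional queries in
internal memory in~\cite{KN09,CLP11}. Halving the levels of a tree is the
van Emde Boas recursion, which also appears in Mortensen's range reporting
structure~\cite{M06}. We handle the grid-aligned part by filtering
search~\cite{Ch86}. The new element is the simultaneous recursion on $d-1$ trees,
in which the number of copies grows by exactly $2^{d-1}$ per step while all
secondary structures are of lower order.

Section~\ref{sec:trees} collects the standard tools. The recursion is described
in section~\ref{sec:side} and applied in section~\ref{sec:main}. Appendix A
contains the lower bounds in the form that we need.

\section{Range Reporting with Range Trees}
\label{sec:trees}
A point, a pointer, or an integer of $O(\log N)$ bits occupies $O(1)$ words. The
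internal memory holds a sufficiently large constant number of blocks. We assume
that $N\ge B\ge2$, that $N$ exceeds a constant, and that ties between coordinates
are broken lexicographically. We write
\[
\tau=2+\log_BN,\qquad \mu=\log N/\log\log N .
\]
Space is counted in words. A structure on at most $B$ items is simply a list, and
such lists are packed into shared blocks; so small sets waste no space. A set is
\emph{$\sigma$-small} if it has at most $2^\sigma B$ points. We always have
$1\le\sigma=O(\log N)$.

As in~\cite{AAL09}, $\cQ(D,r)$ denotes the reporting problem in $\bR^D$ whose
queries are products of $r$ bounded intervals and $D-r$ half-lines. A solution
must support every choice of the $r$ coordinates and of the directions of the
half-lines. Since there are $O(1)$ choices, it suffices to describe a structure
for one of them. We use two published results.

\begin{fact}[\cite{ASV99}]\label{fact:3sid}
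The problem $\cQ(2,1)$ on $n$ points can be solved with $O(n)$ words and
$O(1+\log_Bn+K/B)$ I/Os per query.
\end{fact}
\begin{fact}[\cite{A08}]\label{fact:dom}
The problem $\cQ(3,0)$ on $n$ points can be solved with $O(n)$ words and
$O(1+\log_Bn+K/B)$ I/Os per query.
\end{fact}

To \emph{group} a set along a coordinate, we sort it by that coordinate and cut it
into lists of $B$ points; the last list may be shorter. We choose separating
values, so that the groups correspond to intervals that partition the real line.
The separators are kept both in an array and in a B-tree. The next lemma states
the familiar range tree reductions.

\begin{lemma}\label{lemma:trees}
Let $P$ be $\sigma$-small, let $g\ge2$ be an integer, and let
$\eta=1+\sigma/\log g$. There are reductions to secondary structures on subsets
of $P$ with the following properties.
\begin{enumerate}
\item[(a)] A $\cQ(D,r+1)$ query becomes at most two $\cQ(D,r)$ queries. Each
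point is stored in $O(\sigma)$ secondary structures.
\item[(b)] A $\cQ(D+1,r+1)$ query becomes $O(g\eta)$ queries of type $\cQ(D,r)$.
Each point is stored in $O(\eta)$ secondary structures.
\item[(c)] A $\cQ(D+1,r+1)$ query becomes $O(\eta)$ queries of type $\cQ(D,r)$.
Each point is stored in $O(g^2\eta)$ secondary structures.
\end{enumerate}
The generated queries have disjoint answers. Each reduction takes
$O(1+\log_B|P|)$ I/Os, plus $O(1)$ I/Os per generated query. It needs $O(1)$
additional words per point and per secondary structure.
\end{lemma}
\begin{proof}
Group $P$ along a bounded coordinate, and let $I$ be the query interval in that
coordinate. We find the groups that contain the endpoints of $I$. If they
coincide, we scan this group and stop. Otherwise we use a balanced tree whose
leaves are the groups. Its nodes are addressed by arithmetic on group numbers.

For (a) the tree is binary, and each node has a secondary structure on the points
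below it. In both children of the lowest common ancestor of the two groups, the
constraint given by $I$ is one-sided.

For (b) and (c) the tree has fan-out $g$ and height $O(\eta)$. We scan the two end
groups. The groups between them are covered exactly by $O(\eta)$ runs of
consecutive siblings, in which the coordinate can be ignored. We keep a secondary
structure for every node in (b), and for every run of siblings in (c).
\end{proof}

\section{Adding a Side by Recursion on Tree Levels}
\label{sec:side}
In this section we solve $\cQ(D,r)$ on a $\sigma$-small set $P$, where $r\ge2$ and
$D\in\{r,r+1\}$. Put $t=r-1$. A query $Q$ has bounded intervals
$I_1,\ldots,I_{t+1}$ in the first $t+1$ coordinates. If $D=r+1$, it also has a
half-line $(-\infty,z]$ in the last coordinate.

Let $s_0=O(\log N)$ be a power of two, and let $q\ge\tau$. We assume that, for
every $\sigma'$ with $s_0\le\sigma'=O(\log N)$, the problem $\cQ(D,r-1)$ on
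$\sigma'$-small sets has a solution with $O(c(\sigma'))$ words per point and query
cost $O(q+K/B)$. Here $c(\sigma')\ge1$.

{\bf Base Trees.}
Let $H$ be the least power of two with $H\ge\max(\sigma,s_0)$. For each $i\le t$
we group $P$ along coordinate $i$ and number the groups, from left to right, by
strings of $H$ bits. The prefixes of these strings are the nodes of the $i$-th
\emph{base tree}. The \emph{slab} of a node is the union of the intervals of the
groups below it.

A query starts by finding, for each $i\le t$, the groups that contain the
endpoints of $I_i$. This takes $O(\tau)$ I/Os. If the two groups coincide for some
$i$, the answer is found by scanning that group. Otherwise their numbers have a
longest common prefix of some length $\delta_i<H$. For a power of two $s\le H$,
let $v_i(s)$ consist of the first $s\lfloor\delta_i/s\rfloor$ bits of this prefix.
These nodes are computed without further I/Os. The following properties are
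immediate from the definition.

\begin{fact}\label{fact:nodes}
The interval $I_i$ lies in the slab of $v_i(s)$. Its endpoints lie in the slabs of
two different nodes that are exactly $s$ levels below $v_i(s)$. If $s\ge2$, then
$v_i(s/2)$ is either $v_i(s)$ or a descendant of it $s/2$ levels lower.
\end{fact}

{\bf Subproblems.}
A \emph{subproblem} is given by a \emph{scale} $s$, nodes $v_1,\ldots,v_t$ of the
base trees, and an interval $J$. The scale is a power of two with
$s_0\le s\le H$, and the depth of each $v_i$ is a multiple of $s$ smaller than
$H$. The point set $S$ of the subproblem consists of all $p\in P$ whose $i$-th
coordinate is in the slab of $v_i$ for every $i\le t$, and whose coordinate $t+1$
is in $J$. In every subproblem that we create, $S$ is non-empty and $3ts$-small.

The subproblems form a tree. Its root has scale $H$, the roots of the base trees
as its nodes, and $J=\bR$; thus $S=P$. A subproblem of scale $s_0$ is a leaf and
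keeps $S$ in a list.

Consider a subproblem of scale $s>s_0$, and put $h=s/2$. A \emph{cell} is a tuple
$w=(w_1,\ldots,w_t)$ in which each $w_i$ is either $v_i$ or a descendant of $v_i$
exactly $h$ levels lower. Let $S(w)$ be the set of points of $S$ that lie in the
slabs of $w_1,\ldots,w_t$. Every point of $S$ belongs to $S(w)$ for exactly $2^t$
cells. We cut each non-empty $S(w)$ along coordinate $t+1$ into \emph{buckets} of
$2^{3th}B$ points; the last bucket may be smaller. The buckets of $w$ are given
intervals that partition $J$. Each bucket, with the nodes $w_1,\ldots,w_t$ and its
interval, is a child subproblem of scale $h$.

There are at most $2^t2^{th}$ cells, each with at most one incomplete bucket.
Since $|S|\le2^{6th}B$, there are at most $2^t2^{3th}$ complete buckets. The number
of children is therefore at most
\begin{equation}\label{eq:deg}
2^{t+1}2^{3th}\le 2^{3ts}.
\end{equation}

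{\bf Secondary Structures.}
Let $w$ be a non-empty cell of a subproblem of scale $s=2h$. For $i\le t$, the
\emph{$i$-strips} of $w$ are the slabs of the at most $2^h$ nodes that lie $h$
levels below $w_i$. The \emph{$(t+1)$-strips} of $w$ are the intervals of its
buckets. We keep two kinds of structures for $w$.

First, for each $i\le t+1$ and each $i$-strip that contains points of $S(w)$, we
store these points in a \emph{side structure} for $\cQ(D,r-1)$. They form a
$3ts$-small set, and each point of $S(w)$ is in $t+1$ side structures of $w$. So
these structures use $O(c(3ts)|S(w)|)$ words.

The second kind is built only if $w$ has $b\ge3$ buckets. A \emph{tile} is the set
of points of $S(w)$ that lie in one given $i$-strip for each $i\le t+1$. There are
at most $b\,2^{th}$ tiles. Each non-empty tile is stored as a list sorted by the
last coordinate. Its first $B$ points, or all of them if there are fewer, are its
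\emph{representatives}. The $B$-th point carries a pointer to the rest of the
list.

For every choice of non-empty runs $M_1,\ldots,M_t$, where $M_i$ is a run of
consecutive $i$-strips, we build a \emph{core structure}. It contains the
representatives of all tiles that lie in $M_1\times\ldots\times M_t$ in the first
$t$ coordinates, and it is searched on the remaining coordinates. It is the
structure of Fact~\ref{fact:3sid} if $D=r+1$, and a B-tree if $D=r$. There are at
most $2^{2th}$ choices of runs. Hence all core structures of $w$ use
\[
O\bigl(2^{2th}\cdot b\,2^{th}B\bigr)=O\bigl((b-1)2^{3th}B\bigr)=O(|S(w)|)
\]
words. The last step holds because $b-1$ of the buckets are complete.

Each subproblem keeps the addresses of its $O(|S|)$ side and core structures in a
B-tree, so any one of them is located in $O(\tau)$ I/Os.

{\bf Answering Queries.}
A subproblem of scale $s$ is \emph{responsible} for $Q$ if $v_i=v_i(s)$ for all
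$i\le t$ and $I_{t+1}\subseteq J$. In this case $P\cap Q\subseteq S$ by
Fact~\ref{fact:nodes}. The root is responsible for $Q$. If a leaf is responsible,
we scan its list in $O(2^{3ts_0})$ I/Os.

Suppose that a subproblem of scale $s=2h>s_0$ is responsible. By
Fact~\ref{fact:nodes}, $w=(v_1(h),\ldots,v_t(h))$ is one of its cells, and
$P\cap Q\subseteq S(w)$. If $S(w)$ is empty, we are done. Otherwise we find the
buckets of $w$ whose intervals contain the endpoints of $I_{t+1}$. If they are the
same bucket, this child is responsible for $Q$, and we descend to it.

If they differ, the descent ends. Now, for every $i\le t+1$, the endpoints of
$I_i$ lie in two different $i$-strips of $w$; for $i\le t$ this is
Fact~\ref{fact:nodes} applied to $v_i(h)$. Write $I_i$ as the disjoint union
$L_i\cup M_i\cup R_i$, where $L_i$ and $R_i$ are its parts in these two strips and
$M_i$ is the union of the strips between them. The set $M_i$ may be empty. The
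product $I_1\times\ldots\times I_{t+1}$ is the disjoint union of the \emph{core}
$M_1\times\ldots\times M_{t+1}$ and the $2(t+1)$ \emph{side boxes}
\[
M_1\times\ldots\times M_{i-1}\times X\times I_{i+1}\times\ldots\times I_{t+1},
\qquad 1\le i\le t+1,\quad X\in\{L_i,R_i\}.
\]
If $D=r+1$, each of these boxes is further multiplied by $(-\infty,z]$.

A side box with index $i$ lies in a single $i$-strip. For the points of that
strip, the constraint in coordinate $i$ is one-sided. Hence the points in the side
box are reported by one query to the side structure of the strip.

If the core is non-empty, then $w$ has at least three buckets, and the core
structure for $M_1,\ldots,M_t$ exists. We query it with $M_{t+1}$, and with
$(-\infty,z]$ if $D=r+1$. This reports exactly the representatives that lie in the
core. In the first $t+1$ coordinates, every tile is either inside the core or
disjoint from it. So the points of a tile that belong to the core form a prefix of
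its list, and further points can be missing only if its $B$-th point was reported.
In that case we follow the pointer and scan until the list ends or a point fails
the query. A scan that reports $k$ points costs $O(1+k/B)$ I/Os, and we charge the
constant to the $B$ representatives of the tile that were already reported.

Thus the last step of the query consists of $O(1)$ searches with disjoint answers.
It costs $O(q+K/B)$ I/Os.

{\bf Cost of the Descent.}
The descent may have $\Theta(\log\log N)$ steps, which can exceed $\tau$. We
therefore cannot spend an I/O on every step.

The \emph{routing table} of a subproblem has one entry of $O(1)$ words for each
child. It holds the child's cell, its interval, and a pointer, and entries are
ordered by cell and then by interval. One step of the descent needs two
predecessor searches in this table.

If $s>(\log B)/(6t)$, the table is a B-tree. By~(\ref{eq:deg}), a search costs
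$O(1+s/\log B)=O(s/\log B)$ I/Os. The scale is halved in each step, so all such
steps together cost $O(H/\log B)=O(\tau)$ I/Os.

Now consider a subproblem with $s\le(\log B)/(6t)$. By~(\ref{eq:deg}), the number
of its descendants $j$ levels lower is at most
$2^{3ts(1+1/2+\ldots+1/2^{j-1})}\le2^{6ts}$. These bounds at least double from one
level to the next, so there are $O(2^{6ts})=O(B)$ descendants in total. For each
maximal subproblem of this kind, we store the routing tables of its whole subtree
in $O(B)$ consecutive words. The rest of the descent then costs $O(1)$ I/Os.

{\bf Space Usage.}
When the scale is halved, the total size of the point sets is multiplied by exactly
$2^t$. So the subproblems of scale $s$ contain $(H/s)^t|P|$ points altogether. A
subproblem uses $O(c(3ts)|S|)$ words for its secondary structures, its routing
table, and its list if it is a leaf. The groups use $O(|P|)$ words. We have proved
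the following.

\begin{lemma}\label{lemma:side}
Let $r\ge2$, $D\in\{r,r+1\}$, $t=r-1$, and $q\ge\tau$, and let $s_0=O(\log N)$ be
a power of two. Suppose that, for $s_0\le\sigma'=O(\log N)$, the problem
$\cQ(D,r-1)$ on $\sigma'$-small sets can be solved with $O(c(\sigma'))$ words per
point and query cost $O(q+K/B)$, where $c(\sigma')\ge1$. Then $\cQ(D,r)$ on
$\sigma$-small sets can be solved with query cost $O(q+2^{3ts_0}+K/B)$ and
\[
O\Bigl(\sum_{s}(H/s)^t\,c(3ts)\Bigr)
\]
words per point. Here $H$ is the least power of two with $H\ge\max(\sigma,s_0)$,
and $s$ ranges over the powers of two from $s_0$ to $H$.
\end{lemma}

\section{Range Reporting in Three and More Dimensions}
\label{sec:main}
We apply Lemma~\ref{lemma:side} twice: first to five-sided queries in three
dimensions, and then to general queries.

{\bf Five-Sided Queries.}
By Fact~\ref{fact:dom} and Lemma~\ref{lemma:trees}(a), the problem $\cQ(3,1)$ on
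$\sigma$-small sets can be solved with $O(\sigma)$ words per point and query cost
$O(\tau+K/B)$. Apply Lemma~\ref{lemma:side} with $D=3$, $r=2$, $s_0=1$, $q=\tau$,
and $c(\sigma)=\sigma$. Each of the $1+\log H$ terms of the sum is $O(H)$, and
$H\le2\sigma$. This gives a bound of the same kind as that of Rahul and
Tao~\cite{RT15}.

\begin{lemma}\label{lemma:5sid}
The problem $\cQ(3,2)$ on $\sigma$-small sets can be solved with
$O(\sigma\log2\sigma)$ words per point and query cost $O(\tau+K/B)$.
\end{lemma}

{\bf Queries with One Open Side.}
Fix $d\ge3$ and a number $q$ with $\tau\mu^{d-3}\le q\le N$. Let $s_0$ be the
largest power of two with $2^{3ds_0}\le q$, or let $s_0=1$ if there is none. Put
$f=2^{s_0}$. Then
\[
s_0=\Theta(\log q)\qquad\mbox{and}\qquad f^{3d}=O(q).
\]
We solve $\cQ(d,d-1)$ on a $\sigma$-small set, $\sigma\ge s_0$, with
$O((\sigma/s_0)^{d-3/2})$ words per point. On small sets searching is cheap, and we
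can afford many searches. On large sets we can afford to waste space instead.

Suppose first that $\sigma\le s_0^{4d}$. We apply Lemma~\ref{lemma:trees}(b) with
$g=f$ to $d-2$ of the bounded coordinates, and use Fact~\ref{fact:3sid} for the
remaining two coordinates. Here $\eta=O(\sigma/s_0)$, so the space is
$O((\sigma/s_0)^{d-2})$ words per point. A query visits $O((f\sigma)^{d-2})$
structures. Each of them costs $O(\sigma)$ I/Os apart from its output, because a
$\sigma$-small set of $n$ points has $\log_Bn\le1+\sigma$. Every fixed power of
$s_0$ is $O(f)$. Hence the total is
\[
O(f^{d-2}\sigma^{d-1}+K/B)=O(f^{d-1}+K/B)=O(q+K/B).
\]

Suppose now that $\sigma>s_0^{4d}$. We apply Lemma~\ref{lemma:trees}(c) with
$g=\max(2,\lfloor\sigma^{1/(16d)}\rfloor)$ to $d-3$ of the bounded coordinates, and
use Lemma~\ref{lemma:5sid} for the remaining three. For $d=3$ this is just
Lemma~\ref{lemma:5sid}. Here $\eta=O(\sigma/\log2\sigma)=O(\mu)$. A query therefore
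visits $O(\mu^{d-3})$ structures and costs $O(\tau\mu^{d-3}+K/B)=O(q+K/B)$ I/Os.
The number of words per point is
\[
O\bigl((g^2\sigma)^{d-3}\,\sigma\log2\sigma\bigr)
=O\bigl(\sigma^{d-2+1/8}\log2\sigma\bigr)=O\bigl(\sigma^{d-7/4}\bigr).
\]
Since $\sigma^{1/4}>s_0^{d}$, we have $\sigma^{d-7/4}\le(\sigma/s_0)^{d-3/2}$.

\begin{lemma}\label{lemma:open}
Let $d$, $q$, and $s_0$ be as above, and let $\sigma\ge s_0$. The problem
$\cQ(d,d-1)$ on $\sigma$-small sets can be solved with $O((\sigma/s_0)^{d-3/2})$
words per point and query cost $O(q+K/B)$.
\end{lemma}

{\bf General Queries.}
Apply Lemma~\ref{lemma:side} with $D=r=d$, $t=d-1$, $\sigma=\log N$, and the
structures of Lemma~\ref{lemma:open}. Since $2^{3ts_0}\le f^{3d}=O(q)$, the query
cost is $O(q+K/B)$. Up to a constant factor, the number of words per point is
\[
\sum_s\Bigl(\frac Hs\Bigr)^{d-1}\Bigl(\frac s{s_0}\Bigr)^{d-3/2}
=\Bigl(\frac H{s_0}\Bigr)^{d-1}\sum_s\Bigl(\frac{s_0}s\Bigr)^{1/2}
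=O\Bigl(\Bigl(\frac H{s_0}\Bigr)^{d-1}\Bigr),
\]
because $s$ runs through $s_0,2s_0,4s_0,\ldots,H$. Finally, $H=O(\log N)$ and
$s_0=\Theta(\log q)$. This proves our main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be a constant, and let
$(2+\log_BN)(\log N/\log\log N)^{d-3}\le q\le N$. Any $N$ points in $\bR^d$ can be
stored in $O((N/B)(\log N/\log q)^{d-1})$ blocks, so that orthogonal range
reporting queries take $O(q+K/B)$ I/Os.
\end{theorem}

By Lemma~\ref{lemma:lbspace} in Appendix A, the space bound is optimal for every
such $q$. We record the cases in which $q$ is as small as the theorem allows. For
$d\ge4$ this choice gives $\log q=\Theta(\log\log N)$.

\begin{theorem}\label{thm:3d}
Any $N$ points in $\bR^3$ can be stored in $O((N/B)(\log N/\log\log_BN)^2)$ blocks,
so that orthogonal range reporting queries take $O(\log_BN+K/B)$ I/Os.
\end{theorem}

\begin{theorem}\label{thm:highd}
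For constant $d\ge4$, any $N$ points in $\bR^d$ can be stored in
$O((N/B)(\log N/\log\log N)^{d-1})$ blocks, so that orthogonal range reporting
queries take $O(\log_BN(\log N/\log\log N)^{d-3}+K/B)$ I/Os.
\end{theorem}

For $d=4$ and $B^2\le N\le B^{O(1)}$, the query cost in Theorem~\ref{thm:highd} is
$O(\log N/\log\log N+K/B)$. Lemma~\ref{lemma:lbquery} shows that this is optimal
among structures with $(N/B)\log^{O(1)}N$ blocks. We do not claim that the query
cost is optimal in the other cases with $d\ge4$.

\section*{Appendix A. Lower Bounds}
We work in the indexability model~\cite{HKMPS02}. A \emph{layout} is a collection
of blocks, each holding at most $B$ points; a point may occur in many blocks. The
\emph{cost} of a query is the least number of blocks whose union contains the
answer. Every structure that treats points as indivisible defines a layout, and
its number of I/Os is at least the cost minus $O(1)$. The arguments below are
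adaptations of known ones and are included for completeness.

{\bf Space.}
For $q=\log_B^{O(1)}N$ the next bound is due to Afshani, Arge, and
Larsen~\cite{AAL09}; the method goes back to~\cite{Ch90,HKMPS02,ASV99}. An
\emph{elementary box} in base $b$ is a product of intervals of the form
$[jb^{-e},(j+1)b^{-e})\subseteq[0,1)$ with integers $j,e\ge0$. We use a theorem of
Faure~\cite{F82}: for every prime $b\ge d$ and every $m$, there are $b^m$ points in
$[0,1)^d$ such that each elementary box of volume $b^{-m}$ contains exactly one of
them.

\begin{lemma}\label{lemma:lbspace}
Fix integers $d\ge2$ and $A\ge1$. Let $B\ge9(A+1)^2$, $N\ge B^2$, and
$2\le q\le N$. There is a set of $N$ points in $\bR^d$ such that every layout with
query cost at most $q+AK/B$ has $\Omega((N/B)(\log N/\log q)^{d-1})$ blocks.
\end{lemma}
\begin{proof}
Put $a=A+1$ and $k=\lfloor B/(9a^2)\rfloor$. Choose a prime $b=O(q)$ with
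$b\ge\max(d,qB/k)$, and let $m=\lfloor\log_b(N/k)\rfloor-1$. If $m<1$, then
$\log N=O(\log q)$ and the claim is trivial. Otherwise $m=\Omega(\log N/\log q)$.

Take Faure's set of $b^{m+1}$ points, and replace each point by $k$ points in the
same elementary cube of side $b^{-(m+1)}$. Take as many disjoint translates of this
configuration as $N$ permits. They use at least $N/2$ points; the other points are
placed elsewhere.

The queries are the elementary boxes of volume $b^{-m}$ in all translates. There
are $\binom{m+d-1}{d-1}$ shapes of such boxes, and each box contains $K=bk\ge qB$
points. So there are $\Omega(m^{d-1}N/K)$ queries, each of cost at most $aK/B$. The
intersection of two different queries is empty or lies in an elementary box of
volume $b^{-(m+1)}$. Hence it contains at most $k$ points.

Call a block \emph{rich} for a query if it holds at least $B/(2a)$ points of the
answer. In a cheapest cover, the other blocks supply at most $K/2$ points. So each
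query has at least $K/(2B)$ rich blocks. A block that is rich for $4a$ queries would
hold at least $2B-8a^2k>B$ points, by inclusion and exclusion, which is impossible.
The number of blocks is thus $\Omega(m^{d-1}N/K)\cdot K/(8aB)=\Omega(m^{d-1}N/B)$.
\end{proof}

{\bf Queries in Four Dimensions.}
The following argument transfers the rectangle stabbing construction
of~\cite{AAL10,AAL12} from the pointer machine to blocks.

\begin{lemma}\label{lemma:lbquery}
Let $B\ge\log N$, $N\ge B^2$, and $1\le\rho\le\log^{O(1)}N$. There is a set of $N$
points in $\bR^4$ such that every layout with at most $\rho N/B$ blocks has a query
with $K\le B$ and cost $\Omega(\log N/\log\log N)$.
\end{lemma}
\begin{proof}
Let $h=\lceil5\rho\log^2N\rceil$, and let $m$ be the largest integer with
$h^{m-1}\le N/B$. Then $m\le\log N\le B$ and $m=\Omega(\log N/\log\log N)$. Take a
row of $\lfloor N/(Bh^{m-1})\rfloor$ unit squares. For each $i=0,\ldots,m-1$, tile
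the row with rectangles of size $h^{-i}\times h^{-(m-1-i)}$. Each tiling has the
same number $n$ of rectangles, and $N/(2B)\le n\le N/B$.

Represent a rectangle $[x_1,x_2]\times[y_1,y_2]$ by $k=\lfloor B/m\rfloor$ points
very close to $(x_1,x_2,y_1,y_2)$. This uses at most $N$ points; the others are
placed outside all queries considered below. Let $p$ be the center of a uniformly
random square of the grid with side $h^{-(m-1)}$. The points that represent the $m$
rectangles containing $p$ form the answer to a dominance query, with $K=mk\le B$.
Two given distinct rectangles both contain $p$ with probability at most $1/(nh)$.

Fix a block. Let $\xi_R\in[0,1]$ be the fraction of the points of rectangle $R$
that it holds, so that $\sum_R\xi_R\le B/k\le2m$. Put $X=\sum_{R\ni p}\xi_R$, and
let $Y$ be the sum of $\xi_R\xi_{R'}$ over the ordered pairs of distinct rectangles
containing $p$. Then $Y\ge0$, $Y\ge X^2-X$, and $\mathrm{E}[Y]\le4m^2/(nh)$. By
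Markov's inequality, $\Pr[X\ge2]\le\Pr[Y\ge2]\le2m^2/(nh)$.

There are at most $2\rho n$ blocks, and $4\rho m^2/h<1$. Hence for some $p$ every
block has $X<2$, that is, it holds fewer than $2k$ of the $mk$ points of the answer.
This query has cost greater than $m/2$.
\end{proof}

\end{document}
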